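\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\law}{{\mathcal L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}

\begin{document}
\title[A criterion for the CLT for intermittent maps]{A necessary and
sufficient condition for the central limit theorem for unbounded functions
of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $T$ be the Liverani--Saussol--Vaienti map with
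parameter $\gamma\in\,]0,1[$ and invariant probability $\nu$. For $f$ in the
closed convex hull of the square integrable monotonic functions, we show that
the sums of $f\circ T^i$ satisfy the central limit theorem if and only if
$x\mapsto\int_x^1(f(y)-\nu(f))y^{-1-\gamma}dy$ is square integrable on $[0,1]$.
For monotonic $f$ we obtain a criterion with no integrability assumption. We
also prove the Berry--Esseen bounds conjectured by Dedecker and Prieur.

\medskip
\noindent{\bf Classification MSC 2020.} 37E05, 37A50, 60F05.

\section{Introduction}
Fix $\gamma\in\,]0,1[$, and let $T$ be the map of Liverani, Saussol and Vaienti
(1999),
$$
T(x)=\begin{cases}x(1+2^\gamma x^\gamma)&\text{if }0\le x<1/2,\\
2x-1&\text{if }1/2\le x\le1.\end{cases}
$$
It has a unique absolutely continuous invariant probability $\nu$, which is
ergodic. Let $h$ be the density of $\nu$, let $K$ be the transfer operator of
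$T$ with respect to $\nu$, and let $(X_j)_{j\ge0}$ be a Markov chain with
kernel $K$. This chain runs through the orbits backwards. Hence, if $X_0$ has
law $\nu$, then $\sum_{j<n}f(X_j)$ has the law under $\nu$ of
$$
S_n(f)=\sum_{j=0}^{n-1}f\circ T^j .
$$
Write $f^{(0)}=f-\nu(f)$. We say that $f$ satisfies the CLT if
$n^{-1/2}S_n(f^{(0)})$ converges in distribution to ${\mathcal N}(0,\sigma^2)$
for some $\sigma\ge0$. A much weaker property, which makes sense for any
measurable $f$, is
\begin{equation}\tag{T}
n^{-1/2}(S_n(f)-b_n)\ \text{ is tight for some real sequence }(b_n).
\end{equation}

For H\"older functions, the CLT is due to Young (1999) when $\gamma<1/2$.
Gou\"ezel (2004) studied the range $\gamma\ge1/2$, as well as the functions
$x^{-a}$; see also Raugi (2004) for a related map. Dedecker and Prieur (2009)
allowed singularities anywhere in $[0,1]$. Their class ${\mathcal C}(M,p,\nu)$
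is the closure in $\LL^1(\nu)$ of the finite sums $\sum a_if_i$, where
$\sum|a_i|\le1$, each $f_i$ is monotonic on an open interval and vanishes
outside it, and $\nu(|f_i|>t)\le M^pt^{-p}$. They proved the CLT in this class
for $\gamma<1/2$ and $p>(2-2\gamma)/(1-2\gamma)$. Dedecker, Gou\"ezel and
Merlev\`ede (2010, 2012) replaced $M^pt^{-p}$ by any tail function $H$ with
\begin{equation}\label{dgm}
\int_0^\infty t\,H(t)^{\frac{1-2\gamma}{1-\gamma}}\,dt<\infty ,
\end{equation}
and obtained invariance principles, also for non-Markov maps. To our knowledge,
\eqref{dgm} is the best condition available for such functions.

A condition on tails cannot be necessary, because it treats every singularity
as if it were located at $0$. For $f(x)=(1-x)^{-a}$, condition \eqref{dgm}
requires $a<(1-2\gamma)/(2-2\gamma)$, whereas the true threshold is $1/2$. It
also says nothing when $\gamma\ge1/2$. Gou\"ezel (2010) found necessary and
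sufficient conditions for Gibbs--Markov maps, but for functions that are
Lipschitz on each element of the partition. The results of Chen, Nicol and
T\"or\"ok (2024) and of Nicol, Singh and T\"or\"ok (2026) on $|x-x_0|^{-a}$
under $T$ are about stable limits. Our aim is to decide exactly which functions
satisfy the CLT.

For $1<p<\infty$, define $\M_p(M)$ like ${\mathcal C}(M,p,\nu)$, with the tail
bound replaced by $\nu(|f_i|^p)\le M^p$, and let $\M_p=\bigcup_M\M_p(M)$. This
is a linear subspace of $\LL^p(\nu)$. It contains the functions of bounded
variation (BV) and the piecewise monotonic functions of $\LL^p(\nu)$ (with
finitely many pieces), and ${\mathcal C}(M,p,\nu)\subset\M_r$ for $1<r<p$. Put
$$
\HH f(x)=\int_x^1\frac{f(y)}{y^{1+\gamma}}\,dy .
$$
Our main result, Theorem \ref{main}, states that for {\it every}
$\gamma\in\,]0,1[$ and every $f\in\M_2$, both the CLT and (T) are equivalent to
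\begin{equation}\label{hardy}
\int_0^1\big(\HH f^{(0)}(x)\big)^2dx<\infty .
\end{equation}
This condition follows from
\begin{equation}\label{weight}
\int_0^1\big(f(x)-\nu(f)\big)^2\,\frac{dx}{x^{2\gamma}}<\infty ,
\end{equation}
and is equivalent to it if $f$ is monotonic near $0$. For monotonic $f$, we
remove all integrability assumptions (Theorem \ref{mono}). In $\M_p$ with $p<2$,
singularities may cancel along orbits, and the exact criterion involves a
martingale (Theorem \ref{mart}). Finally, Corollary \ref{conj} proves the
conjecture of Dedecker and Prieur (2009, Remark 5.1) on the rate of convergence
in the uniform distance. We consider only the map $T$ and the normalization
$\sqrt n$.

Sufficiency is proved by inducing, as in Gou\"ezel (2004), and by the martingale
decomposition of Gordin (1969). For necessity, the theorem of Esseen and Janson
(1985) would require $n^{-1/2}S_n(f^{(0)})$ to be bounded in $\LL^1$. We start
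from tightness alone: stopping the chain at a geometric time gives an
approximate eigenfunction of the twisted transfer operator, whose first order
expansion is enough to conclude. For the rates, we pass from the Kantorovich
distance to the uniform distance through an inequality of Mattner (2024). Jirak
(2026) took this route for functions of independent innovations.

\section{The main inequalities}
The letter $C$ denotes constants that may depend on $\gamma$, $p$ and $f$. We
write $a\asymp b$ if $a/b$ is bounded above and below, and $|I|$ for the
Lebesgue measure of $I$. Let $v_0$ and $v_1(x)=(1+x)/2$ be the inverse branches
of $T$, and put
$$
x_n=v_0^n(1),\qquad J_n=\,]x_n,x_{n-1}],\qquad
w_n=v_0^{n-1}\circ v_1:\ ]0,1]\to J_n .
$$
Then $|J_n|=2^\gamma x_n^{1+\gamma}$. We use the following facts from Liverani,
Saussol and Vaienti (1999) and Thaler (1980): $x_n\asymp(n+1)^{-1/\gamma}$,
$h(x)\asymp x^{-\gamma}$, and $h$ lies in the cone of positive non-increasing
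functions $\varphi$ such that $x^{1+\gamma}\varphi(x)$ is non-decreasing.

Each operator $\varphi\mapsto(\varphi\circ v_i)v_i'$ preserves this cone,
because $v_i'$ is non-increasing and $(x/v_ix)^{1+\gamma}v_i'(x)$ is
non-decreasing. (For $i=0$, the last quantity equals
$(1+u)^{1+\gamma}/(1+(1+\gamma)u)$ with $u=(2v_0x)^\gamma$.) For a binary word
$s=(s_1,\dots,s_n)$, let $v_s=v_{s_n}\circ\dots\circ v_{s_1}$ and
$\kappa_s=(h\circ v_s)v_s'/h$. Thus $\kappa_s(x)$ is the probability that the
chain started at $x$ first follows the branches $s_1,\dots,s_n$. Since $h$,
$(h\circ v_s)v_s'$ and $v_s'$ lie in the cone,
\begin{equation}\label{dist}
|\ln\kappa_s(x)-\ln\kappa_s(y)|\le2|\ln x-\ln y|,
\quad\text{and the same holds for }v_s'.
\end{equation}

Define $\tau=n$ and $G=T^n$ on $J_n$. The map $G$ has inverse branches $w_n$,
and $w_n'\le1/2$. By \eqref{dist}, the inverse branches of its iterates have
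uniformly bounded distortion; in particular $w_n'\asymp n^{-1-1/\gamma}$. Since
$v_1$ conjugates $G$ to the first return map to $J_1$, the map $G$ preserves the
probability $\mu$ with density $\rho=h\circ v_1/(2\nu(J_1))\asymp1$. Its transfer
operator is
$$
P\varphi=\sum_{n\ge1}\pi_n\,\varphi\circ w_n,\qquad
\pi_n=(\rho\circ w_n)w_n'/\rho .
$$
Until the end of Section 4, $\|\cdot\|_p$ is the norm of $\LL^p(\mu)$. As $G$ is
uniformly expanding with full branches, the theorem of Rychlik (1983) gives
$\theta\in\,]0,1[$ such that
\begin{equation}\label{gap}
\|P^n\varphi-\mu(\varphi)\|_\infty\le C\theta^n\|\varphi\|_{BV}.
\end{equation}

The chain started at $v_1x$ visits $w_1x,\dots,w_nx$, and then returns to $J_1$
at $v_1w_nx$, with probability $\pi_n(x)$. It goes at least as far as $w_kx$
before returning with probability
$$
q_k(x)=\sum_{n\ge k}\pi_n(x)=\frac{h(w_kx)w_k'(x)}{\nu(J_1)\rho(x)}
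\asymp k^{-1/\gamma}.
$$
By \eqref{dist}, $\|q_k\|_{BV}\le Ck^{-1/\gamma}$. The induced function
$\widetilde f=\sum_{j<\tau}f\circ T^j$ satisfies
\begin{equation}\label{ind}
\widetilde f\circ w_n=\sum_{k=1}^nf\circ w_k,\qquad
P\widetilde f=\sum_{k\ge1}q_k\,f\circ w_k,\qquad
\mu(\widetilde f)=\frac{\nu(f)}{\nu(J_1)},
\end{equation}
the last two identities being valid for $f\in\LL^1(\nu)$.

\begin{thm}\label{ineq}
Let $1<p\le2$, $\eta=1-1/p$ and $f\in\M_p$.
\begin{enumerate}
\item $\widetilde f\in\LL^r(\mu)$ for some $r>1$, and
$\|P^n\widetilde f-\mu(\widetilde f)\|_p\le C\theta^{\eta n}$ for $n\ge1$.
\item Let $D(x,y)=\sum_s\kappa_s(v_1x)|f(v_sv_1x)-f(v_sv_1y)|$, the sum being
over all finite words, including the empty one. For any partition of $]0,1]$
into intervals $I$ of length at most $\varepsilon$,
$$
\sum_I\frac1{|I|}\iint_{I\times I}D(x,y)\,dx\,dy\le C\varepsilon^\eta .
$$
\item If $p=2$, then $\widetilde f-2^{-\gamma}\HH f\in\LL^2(\mu)$.
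\end{enumerate}
\end{thm}

\pf{Theorem \ref{ineq}} We have
$|\widetilde f|\le\tau^\eta(\widetilde{|f|^p})^{1/p}$, where
$\widetilde{|f|^p}$ is integrable and $\tau$ has moments of every order less
than $1/\gamma$. The first assertion follows from H\"older's inequality.

For the other bounds, it suffices to treat $f\ge0$ whose level sets $\{f>b\}$
are intervals, with constants of the form $C\nu(f^p)^{1/p}$ where $C$ does not
depend on $f$. The general case then follows by taking linear combinations and
applying Fatou's lemma. The level sets of $\phi_k=f\circ w_k$ are also
intervals, and by H\"older's inequality and \eqref{ind},
\begin{equation}\label{sum}
\sum_kk^{-1/\gamma}\|\phi_k\|_p
\le C\Big(\sum_k\mu(q_k\phi_k^p)\Big)^{1/p}\le C\nu(f^p)^{1/p}.
\end{equation}

{\it Item 1.} Let $\phi\ge0$ have intervals as level sets, with $\|\phi\|_p=1$,
and let $b=\theta^{-n/p}$. The function $q_k\min(\phi,b)$ has BV norm at most
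$Ck^{-1/\gamma}b$, so \eqref{gap} applies to it. The remainder
$\psi=(\phi-b)^+$ vanishes outside an interval $I$ with $\mu(I)\le\theta^n$.
By \eqref{gap}, $P^n\one_I\le C\theta^n$, whence
$$
P^n\psi\le(P^n\phi^p)^{1/p}(P^n\one_I)^\eta\le C\theta^{\eta n}(P^n\phi^p)^{1/p}.
$$
Therefore $\|P^n(q_k\phi)-\mu(q_k\phi)\|_p\le Ck^{-1/\gamma}\theta^{\eta n}$.
We conclude with \eqref{ind} and \eqref{sum}.

{\it Item 2.} If $s$ contains $i$ ones, then $v_s\circ v_1=w_k\circ w$ for a
unique $k\ge1$ and a unique inverse branch $w$ of $G^i$, and
$\kappa_s(v_1x)\le Ck^{-1/\gamma}w'(x)$. For fixed $i$, the intervals $B=w(I)$
are disjoint and have length at most $2^{-i}\varepsilon$. By bounded distortion,
the contribution of the pair $(i,k)$ is at most
$$
Ck^{-1/\gamma}\sum_B\frac1{|B|}\iint_{B\times B}|\phi_k(x)-\phi_k(y)|\,dx\,dy .
$$
If $\phi_k$ is replaced by the indicator of an interval $I'$, at most two terms
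are non-zero, and the sum over $B$ is at most $4\min(2^{-i}\varepsilon,|I'|)$.
Integrating over the level sets of $\phi_k$, we bound this sum by
$$
4\int_0^\infty\min\big(2^{-i}\varepsilon,|\{\phi_k>b\}|\big)\,db
\le C(2^{-i}\varepsilon)^\eta\|\phi_k\|_p .
$$
It remains to sum over $i$ and $k$, using \eqref{sum}.

{\it Item 3.} Choose points $z_k,z_k'\in J_k$. At most two of the $J_k$ meet
both a given interval and its complement. Integrating over the level sets of
$f$ gives
$$
\Big|\sum_{k\le n}f(z_k)-\sum_{k\le n}f(z_k')\Big|
\le2\max_{k\le n}\max(f(z_k),f(z_k'))
\le2\Big(\sum_{k\le n}\big(f(z_k)^2+f(z_k')^2\big)\Big)^{1/2}.
$$
Let $a_k$ and $d_k$ be the Lebesgue averages of $f$ and $f^2$ on $J_k$. For
$u=w_nx$, take $z_k=w_kx$ and average over $z_k'\in J_k$:
$$
\Big|\widetilde f(u)-\sum_{k\le n}a_k\Big|
\le2\Big(\widetilde{f^2}(u)+\sum_{k\le n}d_k\Big)^{1/2}.
$$
On $J_k$ we have $2^{-\gamma}y^{-1-\gamma}=|J_k|^{-1}(1+O(1/k))$. Hence, for
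$u\in J_n$,
$$
\Big|2^{-\gamma}\HH f(u)-\sum_{k\le n}a_k\Big|
\le C\Big(a_n+\sum_{k\le n}\frac{a_k}k\Big)\le C\Big(\sum_{k\le n}d_k\Big)^{1/2}.
$$
Finally, $\mu(\widetilde{f^2})\le C\nu(f^2)$ and
$\sum_n|J_n|\sum_{k\le n}d_k=\sum_kx_{k-1}d_k\le C\nu(f^2)$. \qed

\section{The martingale criterion}
Let $f\in\M_p$ with $1<p\le2$, and let $\xi=\widetilde{f^{(0)}}$. By Theorem
\ref{ineq}, we may define
\begin{equation}\label{dec}
g=\sum_{n\ge1}P^n\xi\in\LL^p(\mu),\qquad m=\xi+g-g\circ G .
\end{equation}
Note that $Pm=0$.

\begin{thm}\label{mart}
Let $\gamma\in\,]0,1[$, $1<p\le2$ and $f\in\M_p$. The following are equivalent:
\begin{enumerate}
\item $f$ satisfies {\rm(T)};
\item $f$ satisfies the CLT;
\item $m\in\LL^2(\mu)$.
\end{enumerate}
In that case, $\sigma^2=\nu(J_1)\mu(m^2)$.
\end{thm}

\pf{Theorem \ref{mart}} We may assume that $\nu(f)=0$. Clearly (2) implies (1).

{\it (3) implies (2).} On the tower $\{(x,k):0\le k<\tau(x)\}$, let
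$F(x,k)=(x,k+1)$ if $k<\tau(x)-1$, and $F(x,k)=(Gx,0)$ otherwise. The map $F$ is
ergodic for the invariant probability
$\bar\nu=\nu(J_1)\,\mu\otimes(\text{counting measure})$. The projection
$\Pi(x,k)=T^kx$ satisfies $\Pi\circ F=T\circ\Pi$ and, by \eqref{ind}, sends
$\bar\nu$ to $\nu$. Put
$$
\bar m(x,k)=m(x)\one_{k=\tau(x)-1},\qquad \bar g(x,k)=g(x)+S_k(f)(x).
$$
Then $f\circ\Pi=\bar m+\bar g\circ F-\bar g$, so that
\begin{equation}\label{tower}
S_n(f)\circ\Pi=\sum_{j<n}\bar m\circ F^j+\bar g\circ F^n-\bar g .
\end{equation}
Since $Pm=0$, we have $\bar\nu(\bar m\cdot\psi\circ F)=0$ for all bounded
$\psi$. Thus $(\bar m\circ F^j)$ is a stationary ergodic sequence of reverse
martingale differences, with variance $\nu(J_1)\mu(m^2)$. It satisfies the CLT
and the weak invariance principle, by Billingsley (1968, Theorem 23.1) and time
reversal. The last two terms of \eqref{tower} are bounded in probability, and
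(2) follows.

{\it (1) implies (3).} We need two lemmas, which hold for any measurable $f$.

\begin{lem}\label{center}
If $f$ satisfies {\rm(T)}, then $n^{-1/2}S_n(f-c)$ is tight for some real $c$.
If $f\in\LL^1(\nu)$, then $c=\nu(f)$.
\end{lem}

For $A\ge1$ and $0<t<A^{-1/2}$, let $N$ be independent of everything else, with
$\PP(N=n)=At^2(1-At^2)^n$ for $n\ge0$. Define
$$
V_t(x)=\E\Big(\exp\Big(it\sum_{j<N}f(X_j)\Big)\,\Big|\,X_0=v_1x\Big),\qquad
R_t=e^{it\widetilde f}\,V_t-V_t\circ G .
$$

\begin{lem}\label{eigen}
We have $\|V_t-P(e^{it\widetilde f}V_t)\|_\infty\le CAt^2$ and
$\|R_t\|_2^2\le CAt^2$, with $C$ depending only on $\gamma$. If $n^{-1/2}S_n(f)$
is tight, then $tS_N(f)\to0$ in probability as $A\to\infty$, uniformly in $t$.
\end{lem}

By Lemma \ref{center}, $n^{-1/2}S_n(f)$ is tight. The image of $\mu$ under $v_1$
is $\nu(\cdot\,|J_1)$, so $c_t=\mu(V_t)$ satisfies
$|1-c_t|\le\E|1-e^{itS_N(f)}|/\nu(J_1)$. By Lemma \ref{eigen}, we can fix $A$
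such that $|c_t|\ge1/2$ for all $t$. We are going to prove that, as $t\to0$,
\begin{equation}\label{exp}
\|V_t-c_t(1+itg)\|_1=o(t).
\end{equation}

Write $V_t$ as a sum over words. By \eqref{dist},
$$
|V_t(x)-V_t(y)|\le C|x-y|+tD(x,y).
$$
Let $\bar V$ be the step function obtained by averaging $V_t$ on $L$ intervals
of equal length. Item 2 of Theorem \ref{ineq} gives
$\|V_t-\bar V\|_1\le CL^{-\eta}$, while $\|\bar V\|_{BV}\le CL$. Taking
$L=\lceil\theta^{-n/2}\rceil$ and applying \eqref{gap}, we get
$\|P^nV_t-c_t\|_1\le C\theta^{\eta n/2}$.

Now choose $n=\lceil(\ln t)^2\rceil$, so that this bound is $o(t^2)$. By Lemma
\ref{eigen}, $V_t=PV_t+P((e^{it\xi}-1)V_t)+O(t^2)$ uniformly. Iterating $n$
times,
\begin{equation}\label{duh}
\Big\|V_t-c_t-\sum_{j=1}^nP^j\big((e^{it\xi}-1)V_t\big)\Big\|_1\le Cnt^2 .
\end{equation}
In particular $\|V_t-c_t\|_1\le Cnt$. Let $r\in\,]1,2]$ be such that
$\xi\in\LL^r(\mu)$, and let $r'=r/(r-1)$. Since $|V_t-c_t|\le2$,
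\begin{equation}\label{lin}
\begin{split}
\|(e^{it\xi}-1)V_t-itc_t\xi\|_1
&\le\|e^{it\xi}-1-it\xi\|_1+t\|\xi\|_r\|V_t-c_t\|_{r'}\\
&\le Ct^r+Ct(nt)^{1/r'}=o(t/n).
\end{split}
\end{equation}
Inserting this in \eqref{duh} proves \eqref{exp}, because
$\sum_{j\le n}P^j\xi\to g$ in $\LL^1(\mu)$.

Since $R_t=(e^{it\xi}-1)V_t+V_t-V_t\circ G$, it follows from \eqref{exp} and
\eqref{lin} that $R_t/(itc_t)\to m$ in $\LL^1(\mu)$. By Lemma \ref{eigen}, the
functions $R_t/(itc_t)$ are bounded in $\LL^2(\mu)$. Fatou's lemma gives
$m\in\LL^2(\mu)$. \qed

\pf{Lemma \ref{center}} Choose $C$ such that
$\nu(|S_n(f)-b_n|>C\sqrt n)<1/3$ for all $n$. From
$S_{n+k}(f)=S_n(f)+S_k(f)\circ T^n$ we get
$|b_{n+k}-b_n-b_k|\le3C\sqrt{n+k}$. Hence $b_n'=\lim_j2^{-j}b_{2^jn}$ exists,
$b_n-b_n'=O(\sqrt n)$, and $b'_{n+k}=b_n'+b_k'$. So $b_n'=cn$ for some $c$. The
last assertion follows from the ergodic theorem. \qed

\pf{Lemma \ref{eigen}} Let $z=1-At^2$, and split according to the first return
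time of the chain to $J_1$. This time equals $n$ with probability $\pi_n(x)$,
and $\PP(N<n)=1-z^n\le nAt^2$. By the Markov property and the lack of memory of
$N$,
$$
\Big|V_t-\sum_n\pi_nz^n\,(e^{it\widetilde f}V_t)\circ w_n\Big|
\le At^2\sum_nn\pi_n\le CAt^2 .
$$
Replacing $z^n$ by $1$ costs the same amount, which proves the first bound. The
second one follows from the identity
$$
\|R_t\|_2^2=2\,{\rm Re}\,\mu\big(\overline{V_t}\,(V_t-P(e^{it\widetilde f}V_t))\big).
$$
Finally, on $\{N\ge1\}$ we have $tS_N(f)=(t^2N)^{1/2}\,N^{-1/2}S_N(f)$. Here
$\E(t^2N)\le1/A$, and the second factor is tight uniformly in $A$ and $t$. \qed

\section{Central limit theorems}
We now make the criterion explicit.

\begin{thm}\label{main}
Let $\gamma\in\,]0,1[$ and $f\in\M_2$.
\begin{enumerate}
\item The CLT, property {\rm(T)} and condition \eqref{hardy} are equivalent.
\item If \eqref{weight} holds, then $f$ satisfies the CLT. Moreover,
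$\{n^{-1/2}S_{[nt]}(f^{(0)}),\,t\in[0,1]\}$ converges in distribution, in the
Skorohod topology, to $\sigma W$, where $W$ is a standard Wiener process.
\item If $f$ is monotonic on some interval $]0,b[$, then \eqref{hardy} and
\eqref{weight} are equivalent.
\end{enumerate}
\end{thm}

\begin{thm}\label{mono}
\begin{enumerate}
\item Let $f:\,]0,1[\,\to{\mathbb R}$ be any monotonic function. If
$\gamma<1/2$, then {\rm(T)} holds if and only if
\begin{equation}\label{w0}
\int_0^1f(x)^2\,\frac{dx}{x^{2\gamma}}<\infty ,
\end{equation}
and in that case $f$ satisfies the CLT. If $\gamma\ge1/2$, then {\rm(T)} holds
only if $f$ is constant.
\item Let $\gamma<1/2$, and let $f$ be piecewise monotonic, bounded below, and
in $\LL^p(\nu)$ for some $p>1$. Then the CLT, {\rm(T)} and \eqref{w0} are
equivalent.
\end{enumerate}
\end{thm}

\begin{rem}
{\rm For $\gamma<1/2$ and any Borel set $B$, we have
$\int_Bx^{-2\gamma}dx\le C\nu(B)^{(1-2\gamma)/(1-\gamma)}$, the extremal sets
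being the intervals $[0,b]$. Integrating over level sets, we see that every
function of the class defined by \eqref{dgm} belongs to $\M_2$ and satisfies
\eqref{weight}. Thus, for the map $T$, Theorem \ref{main} contains the CLT of
Dedecker and Prieur and that of Dedecker, Gou\"ezel and Merlev\`ede. Condition
\eqref{hardy} is strictly weaker than \eqref{weight}: for $\gamma<1/2$, the
function $\sum_{j\ge1}j^{-2}2^{j/(2\gamma)}\one_{J_{2^j}}$ is in $\M_2$ and
satisfies the first but not the second.}
\end{rem}

\begin{rem}
{\rm In Item 2 of Theorem \ref{mono}, the lower bound on $f$ cannot be dropped.
Let $\varphi(x)=(1-x)^{-a}$ with $1/2\le a<1$. Then $f=\varphi\circ T-\varphi$
belongs to $\M_p$ for $p<1/a$ and is not square integrable. Yet adding $f$ to a
function does not affect the CLT. Such cancellations are the reason why the
criterion of Theorem \ref{mart} is stated in terms of $m$.}
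\end{rem}

\noindent{\bf Two examples.}
\begin{enumerate}
\item Let $\gamma<1/2$ and $f(x)=|x-y|^{-a}$, with $y\in\,]0,1]$ and $0<a<1$.
The CLT holds if and only if $a<1/2$, whatever the value of $\gamma$.
\item Let $\gamma\in\,]0,1[$, and let $f\in\LL^2(\nu)$ be piecewise monotonic,
with $|f(x)-\nu(f)|\asymp x^{\gamma-1/2}|\ln x|^{-b}$ near $0$. The CLT holds if
and only if $b>1/2$, whatever the other singularities of $f$.
\end{enumerate}

\pf{Theorem \ref{main}} Assume that $\nu(f)=0$. By Theorem \ref{ineq}, both $g$
and $\xi-2^{-\gamma}\HH f$ are in $\LL^2(\mu)$. Hence $m\in\LL^2(\mu)$ if and
only if \eqref{hardy} holds, and Item 1 follows from Theorem \ref{mart}.

For Item 2, we use Hardy's inequality
$\sum_nn^{-c}(\sum_{k\le n}u_k)^2\le C\sum_nn^{2-c}u_n^2$, valid for $c>1$
(Hardy, Littlewood and P\'olya (1952), Theorem 346). With $c=1+1/\gamma$ and
$u_k=|f(w_kx)|$, it gives
$$
\big\|\widetilde{|f|}\big\|_2^2\le C\sum_nn^2\int_{J_n}f^2\,dx
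\le C\int_0^1f(x)^2x^{-2\gamma}dx<\infty .
$$
So $m\in\LL^2(\mu)$, and $\psi=|g|+\widetilde{|f|}\in\LL^2(\mu)$. In
\eqref{tower}, we then have, almost surely,
$$
\max_{j\le n}|\bar g\circ F^j(x,k)|\le\max_{j\le n}\psi(G^jx)=o(\sqrt n).
$$
Thus the invariance principle passes from $\bar m$ to $f$.

For Item 3, Items 1 and 2 show that \eqref{weight} implies \eqref{hardy}.
Conversely, near $0$ the function $f$ has constant sign and $|f|$ is monotonic.
Hence, for small $x$,
$$
|\HH f(x)|\ge\int_x^{2x}\frac{|f(y)|}{y^{1+\gamma}}\,dy-C
\ge C^{-1}x^{-\gamma}\min(|f(x)|,|f(2x)|)-C .
$$
The minimum is either always $|f(x)|$ or always $|f(2x)|$. So \eqref{hardy}
implies the convergence of \eqref{weight} at $0$, and there is no problem
elsewhere because $f\in\LL^2(\nu)$. \qed

\pf{Theorem \ref{mono}} It suffices to prove that (T) implies $f\in\LL^2(\nu)$,
since Theorem \ref{main} then applies. Indeed, for $\gamma<1/2$, conditions
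\eqref{weight} and \eqref{w0} are equivalent, and \eqref{w0} implies
$f\in\LL^2(\nu)$. For $\gamma\ge1/2$, condition \eqref{weight} forces
$f(0+)=\nu(f)$, so that a monotonic $f$ is constant.

\smallskip
{\it Item 1.} We may assume that $f$ is non-increasing and, by Lemma
\ref{center}, that $n^{-1/2}S_n(f)$ is tight. We first note that, for $r\ge1$,
\begin{equation}\label{back}
\widetilde f\in\LL^r(\mu)\quad\Longrightarrow\quad f\in\LL^r(\nu).
\end{equation}
Indeed, $\widetilde f=f$ on $J_1$, which is enough if $f$ is bounded near $0$.
Otherwise $f(0+)=+\infty$, and
$\widetilde f(w_nx)\ge\frac n3f(x_{[n/2]})-C$ for $x\le1/2$ and large $n$. Then
$\sum_nn^{r-1-1/\gamma}|f(x_n)|^r<\infty$. As $\nu(J_n)\asymp n^{-1/\gamma}$,
this proves \eqref{back}.

{\it Step 1: $f\in\LL^{3/2}(\nu)$.} Let
$u'\in[1/4,1/2]$, $u\in\,]1/2,3/4]$ and $u''\in[3/4,1[$. The maps $v_s$ are
increasing, so the sum of $f$ along a given word started at $u$ lies between the
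sums along the same word started at $u'$ and at $u''$. By \eqref{dist}, the
three probabilities of this word are comparable. Integrating in $u'$ and $u''$
with respect to $\nu$, we obtain
$$
\PP\Big(\Big|\sum_{j<n}f(X_j)\Big|>b\,\Big|\,X_0=u\Big)\le C\nu(|S_n(f)|>b),
$$
uniformly in $u$, $n$ and $b$. By Lemma \ref{eigen}, we can therefore fix $A$
such that $|V_t-1|\le1/10$ on $]0,1/2]$ for all $t$. Next,
$$
|V_t(w_1x)-e^{itf(w_2x)}V_t(w_2x)|=|R_t(w_1x)-R_t(w_2x)| ,
$$
where $w_2x\le1/2$ and $f\circ w_2$ is bounded. Since $\|R_t\|_2\le Ct$, it
follows that $\mu(|V_t-1|>1/5)\le Ct^2$ for small $t$. From
$$
|e^{it\widetilde f}-1|\le|V_t-1|+|R_t|+|V_t\circ G-1|
$$
we deduce that $\mu(|e^{it\widetilde f}-1|>1/2)\le Ct^2$. If
$|\widetilde f(x)|\ge2\pi/t_0$, then $|e^{it\widetilde f(x)}-1|>1/2$ for at
least a quarter of the $t\in[0,t_0]$. Averaging in $t$ gives
$\mu(|\widetilde f|\ge2\pi/t_0)\le Ct_0^2$ for small $t_0$. Hence
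$\widetilde f\in\LL^{3/2}(\mu)$, and \eqref{back} applies.

Consequently $f\in\M_{3/2}$ and $\nu(f)=0$, and Theorem \ref{mart} shows that
$m\in\LL^2(\mu)$.

{\it Step 2: $g$ is bounded on $]0,1/2]$.} Let $\phi=f\circ w_1$. As $q_1=1$,
we have $P\xi=\phi+\sum_{k\ge2}q_kf\circ w_k$. The last series converges in BV,
because $\sum_kk^{-1/\gamma}|f(x_k)|<\infty$. By \eqref{gap}, it is thus enough
to bound $\sum_{n\ge0}|P^n\phi-\mu(\phi)|$ on $]0,1/2]$. Write
$\phi=\phi(0+)-\int_0^\infty\one_{I_b}\,db$, where each $I_b$ is empty or is an
interval with right endpoint $1$, and $\mu(I_b)\le\min(1,Cb^{-3/2})$. For
$x\le1/2\le y$, monotonicity of the branches and bounded distortion give
$P^n\one_{I_b}(x)\le CP^n\one_{I_b}(y)$. Integrating in $y$, we get
$P^n\one_{I_b}(x)\le C\mu(I_b)$. Together with \eqref{gap}, this yields
$$
\sum_{n\ge0}|P^n\one_{I_b}(x)-\mu(I_b)|\le C\sum_{n\ge0}\min(\theta^n,\mu(I_b))
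\le C\mu(I_b)^{5/6},
$$
which is integrable in $b$.

{\it Step 3.} By \eqref{dec},
$$
m\circ w_1-m\circ w_2=g\circ w_1-g\circ w_2-f\circ w_2 .
$$
The last two terms are bounded, so $g$ is square integrable on $J_1$, hence on
$[0,1]$. Then $\widetilde f=m-g+g\circ G\in\LL^2(\mu)$, and
$f\in\LL^2(\nu)$ by \eqref{back}.

\smallskip
{\it Item 2.} We may assume that $f\ge0$ and $p\le2$. By Theorem \ref{mart},
$m\in\LL^2(\mu)$. Put
$$
c=\mu(\widetilde f),\qquad g_1=\sum_{n\ge1}(P^n\widetilde f-c),\qquad
m_1=\widetilde f-c+g_1-g_1\circ G .
$$
Then $Pm_1=0$ and $m_1=m+\nu(f)m_0$, where $m_0$ is built from $\tau$ as $m_1$
is from $\widetilde f$. Since $\gamma<1/2$, we have $\tau\in\LL^2(\mu)$. By
Theorem \ref{ineq} applied to the constant function, $m_0\in\LL^2(\mu)$, and so
$m_1\in\LL^2(\mu)$.

Let $\Psi(u)=u^2$ for $|u|\le b$, and $\Psi(u)=2b|u|-b^2$ otherwise. The
derivative $\Psi'$ is bounded, non-decreasing and $2$-Lipschitz. As
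$\widetilde f+g_1=(g_1+c)\circ G+m_1$ and $Pm_1=0$, Taylor's formula gives
$$
\mu(\Psi(\widetilde f+g_1))\le\mu(\Psi(g_1+c))+\mu(m_1^2)
\le\mu(\Psi(g_1))+2c\|g_1\|_1+c^2+\mu(m_1^2).
$$
Since $\widetilde f\ge0$, we also have
$\Psi(\widetilde f+g_1)\ge\Psi(g_1)+\Psi(\widetilde f)-2\widetilde fg_1^-$.
Letting $b\to\infty$,
$$
\mu(\widetilde f^{\,2})\le\mu(m_1^2)+2c\|g_1\|_1+c^2+2\mu(\widetilde fg_1^-).
$$
Now $g_1^-\le nc+\sum_{j>n}|P^j\widetilde f-c|$, so that
$\mu(g_1^->nc+1)\le C\theta^{\eta n}$. Thus $g_1^-$ has moments of all orders.
Since $\widetilde f\in\LL^r(\mu)$ for some $r>1$, the right-hand side above is
finite. Finally $\widetilde{f^2}\le\widetilde f^{\,2}$, whence
$f\in\LL^2(\nu)$. \qed

\section{Rates of convergence in the CLT}
For two laws on ${\mathbb R}$, let $d_1$ be their Kantorovich distance and $d_K$
the uniform distance between their distribution functions. Let $Q_n$ be the law
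of $n^{-1/2}S_n(f^{(0)})$. Corollary 5.1 of Dedecker and Prieur (2009) gives
$d_1(Q_n,{\mathcal N}(0,\sigma^2))=O(n^{-\delta/2})$ provided that
\begin{equation}\label{dp}
0<\delta\le1,\quad\gamma<\frac1{2+\delta},\quad f\in{\mathcal C}(M,p,\nu),\quad
p>\frac{3-3\gamma}{1-(2+\delta)\gamma}.
\end{equation}
They conjectured that $d_1$ can be replaced by $d_K$; it is of course understood
that $\sigma>0$. For H\"older functions, such bounds are due to Gou\"ezel
(2005). We show that any such rate passes from $d_1$ to $d_K$.

\begin{thm}\label{BE}
Let $0<\delta\le1$, $\sigma>0$ and $f\in\M_p$, and assume that
$$
a:=\frac{1-\gamma}\gamma\Big(1-\frac1p\Big)>1+\frac\delta2 .
$$
If $d_1(Q_n,{\mathcal N}(0,\sigma^2))=O(n^{-\delta/2})$, then
$d_K(Q_n,{\mathcal N}(0,\sigma^2))=O(n^{-\delta/2})$.
\end{thm}

\begin{cor}\label{conj}
If \eqref{dp} holds and $\sigma>0$, then
$d_K(Q_n,{\mathcal N}(0,\sigma^2))=O(n^{-\delta/2})$. In particular, the rate is
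$O(n^{-1/2})$ for BV functions with $\sigma>0$ when $\gamma<1/3$.
\end{cor}

We do not claim that the condition on $p$ in \eqref{dp} is optimal.

\pf{Corollary \ref{conj}} The condition on $p$ reads
$(1/\gamma-1)(1-3/p)>1+\delta$. So Theorem \ref{BE} applies in $\M_r$, for
$r<p$ close enough to $p$. \qed

\pf{Theorem \ref{BE}} Assume that $\nu(f)=0$, and note that $a>1$ forces
$\gamma<1/2$. We work on $([0,1],\nu)$. Let $\F_{i,j}$ be the $\sigma$-algebra
generated by the digits $\one_{J_1}\circ T^k$ for $i\le k<j$, and let
$f_r=\E(f|\F_{0,r})$. For a finite $\sigma$-algebra $\U$, the coefficient of
absolute regularity is
$$
\beta(\U,{\mathcal G})=\frac12\sum_{B\text{ atom of }\U}\E|\nu(B|{\mathcal G})-\nu(B)| .
$$
It is non-decreasing in each argument, and symmetric if both are finite. We use
three lemmas.

\begin{lem}\label{mix}
For $r,k\ge0$, we have $\E|f-f_r|\le C(r+1)^{-a}$ and
$$
\beta(\F_{0,r},\F_{r+k,\infty})\le C(k+1)^{1-1/\gamma}\ln(k+2).
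$$
\end{lem}

\begin{lem}\label{cond}
Let $Z=Z_1+\dots+Z_l$ with $\E|Z_j|^p\le M^p$, and let
$\beta_j=\beta(\U,\sigma(Z_j,\dots,Z_l))$. Then
$\E\,d_1(\law(Z|\U),\law(Z))\le2M\sum_j\beta_j^{1-1/p}$.
\end{lem}

The third is a form of the convolution inequality of Mattner (2024).

\begin{lem}\label{matt}
Let $\Lambda_1,\Lambda_2,\Gamma$ be laws on ${\mathbb R}$, where $\Gamma$ has a
density bounded by $L$. Then
$d_K(\Lambda_1*\Lambda_2,\Gamma*\Gamma)\le4L\,(d_1(\Lambda_1,\Gamma)+d_1(\Lambda_2,\Gamma))$.
\end{lem}

Let $\Gamma_k={\mathcal N}(0,k\sigma^2)$, $\Delta=n^{(1-\delta)/2}$, $l=[n/3]$
and $e=n-l$, with $n\ge3$. Let $U_1,U_2,U_3$ be the sums of $f\circ T^j$ over
the blocks $[0,l[$, $[l,e[$ and $[e,n[$. We shall condition on the middle block
of digits, $\U=\F_{l,e}$. Define $U_1'$ and $U_2'$ by replacing $f\circ T^j$
with $f_{e-j}\circ T^j$ in $U_1$ and $U_2$, and put $U_3'=U_3+U_2-U_2'$. Then
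$U_2'$ is $\U$-measurable, $S_n(f)=U_1+U_2'+U_3'$, and by Lemma \ref{mix},
\begin{equation}\label{app}
\E|U_1-U_1'|\le Cn^{1-a},\qquad\E|U_2-U_2'|=\E|U_3-U_3'|\le C .
\end{equation}

{\it Step 1: conditional Kantorovich bounds.} Apply Lemma \ref{cond} with
$Z_j=f\circ T^{e+j-1}$, $1\le j\le l$, whose sum is $U_3$. Apply it also with
$Z_j=f_{\lceil j/2\rceil}\circ T^{l-j}$, whose sum is at a bounded $\LL^1$
distance from $U_1$. In the second case,
$\sigma(Z_j,\dots,Z_l)\subset\F_{0,l-[j/2]}$. In both cases, Lemma \ref{mix} and
$a>1$ show that $\sum_j\beta_j^{1-1/p}\le C$. Combining this with \eqref{app}
and with the assumed rate for $d_1$, we get
\begin{equation}\label{cw}
\E\,d_1(\law(U_1'|\U),\Gamma_l)+\E\,d_1(\law(U_3'|\U),\Gamma_l)
+d_1(\law(U_2'),\Gamma_{e-l})\le C\Delta .
\end{equation}

{\it Step 2: conditional independence.} Write $x=v_s(u)$, where $u=T^lx$ and $s$
has length $l$. The law of $(s,u)$ is $\kappa_s(u)\nu(du)$. The $\sigma$-algebra
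$\U$ is generated by the atom $I(u)$ of $\F_{0,e-l}$ containing $u$. The
variable $U_1'$ depends only on $(s,I(u))$, and $U_3'$ depends only on $u$. Let
$\bar\kappa_s=\E(\kappa_s|\F_{0,e-l})$, and let $\PP^*$ be the law
$\bar\kappa_s(u)\nu(du)$. Under $\PP^*$, the laws of $(s,I(u))$ and of $u$ are
unchanged, and $U_1'$ and $U_3'$ are independent given $\U$.

By \eqref{dist}, $|\kappa_s'(u)|\le2\kappa_s(u)/u$ almost everywhere, so that
$\sum_s|\kappa_s(u)-\kappa_s(u')|\le2|\ln u-\ln u'|$. Moreover $|I(u)|\le x_l$
(see the proof of Lemma \ref{mix}). Hence the total variation distance between
the two laws is at most
\begin{equation}\label{tv}
\int\sum_s|\kappa_s-\bar\kappa_s|\,d\nu\le C\int\min(1,x_l/u)\,\nu(du)
\le Cx_l^{1-\gamma}\le C/n .
\end{equation}

{\it Step 3: smoothing.} Let $\Phi_k$ be the distribution function of
$\Gamma_k$. Apply Lemma \ref{matt} under $\PP^*$, conditionally on $\U$, with
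$\Gamma=\Gamma_l$. By \eqref{cw}, for all real $z$,
$$
|\PP^*(U_1'+U_2'+U_3'\le z)-\E\,\Phi_{2l}(z-U_2')|\le C\Delta/\sqrt n .
$$
Since $\Phi_{2l}$ is $Cn^{-1/2}$-Lipschitz, \eqref{cw} also gives
$|\E\,\Phi_{2l}(z-U_2')-\Phi_n(z)|\le C\Delta/\sqrt n$. By \eqref{tv}, we may
replace $\PP^*$ by $\nu$. Finally, \eqref{app} and $a>1+\delta/2$ give
$$
\nu(|U_1-U_1'|>\Delta)\le Cn^{1-a}/\Delta\le Cn^{-1/2}.
$$
Using the previous bounds at the points $z\pm\Delta$, we obtain
$|\nu(S_n(f)\le z)-\Phi_n(z)|\le C\Delta/\sqrt n=Cn^{-\delta/2}$. \qed

\pf{Lemma \ref{mix}} The function $v_0$ is concave, with $v_0(0)=0$ and
$v_0(x)\ge x/2$. Hence $|v_i(I)|\le v_0(|I|)$ for any interval $I$ and $i=0,1$.
So the atoms of $\F_{0,r}$ have length at most $x_r$, and $\nu$-measure at most
$\varepsilon=C(r+1)^{1-1/\gamma}$. For an interval $I$, it follows that
$\E|\one_I-\E(\one_I|\F_{0,r})|\le4\min(\varepsilon,\nu(I))$. Integration over
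level sets, as in the proof of Theorem \ref{ineq}, gives
$\E|f-f_r|\le C\varepsilon^{1-1/p}$.

For the second bound, we may take $k\ge1$. Since
$K^r\one_{v_s([0,1])}=\kappa_s$ for words of length $r$, the coefficient equals
$\frac12\sum_s\nu(|K^k\kappa_s-\nu(\kappa_s)|)$. Let
$\kappa_s^*(x)=\kappa_s(\max(x,x_k))$. Then
$$
\sum_s\nu(|\kappa_s-\kappa_s^*|)\le2\nu([0,x_k])\le Ck^{1-1/\gamma},\qquad
\sum_s\|\kappa_s^*\|_{BV}\le C\ln(k+2),
$$
where the second bound comes from \eqref{dist}. It remains to apply to
$\kappa_s^*$ the estimate
$\nu(|K^k\varphi-\nu(\varphi)|)\le Ck^{1-1/\gamma}\|\varphi\|_{BV}$ of Dedecker,
Gou\"ezel and Merlev\`ede (2010, Proposition 1.16). \qed

\pf{Lemma \ref{cond}} Let ${\mathcal G}_j=\sigma(Z_j,\dots,Z_l)$, let $B$ be an
atom of $\U$, and let $\varphi$ be $1$-Lipschitz. Then $\varphi(Z)-\varphi(0)$
is the sum of the variables
$\varphi(Z_j+\dots+Z_l)-\varphi(Z_{j+1}+\dots+Z_l)$, which are
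${\mathcal G}_j$-measurable and bounded by $|Z_j|$. Therefore
$$
\nu(B)\,d_1(\law(Z|B),\law(Z))\le\sum_j\E\big(|Z_j|\,|\nu(B|{\mathcal G}_j)-\nu(B)|\big).
$$
The variable $\sum_B|\nu(B|{\mathcal G}_j)-\nu(B)|$ is at most $2$ and has mean
$2\beta_j$. Summing over $B$ and applying H\"older's inequality gives the
result. \qed

\pf{Lemma \ref{matt}} Let $(Z_1,Y_1)$ and $(Z_2,Y_2)$ be independent optimal
couplings of $\Lambda_1$ and $\Lambda_2$ with $\Gamma$. If exactly one of the
events $\{Z_1+Z_2\le z\}$ and $\{Y_1+Y_2\le z\}$ occurs, then
$|Y_1+Y_2-z|\le2|Z_i-Y_i|$ for some $i$. As $Y_{3-i}$ is independent of
$(Z_i,Y_i)$, this last event has probability at most $4L\,\E|Z_i-Y_i|$. \qed

\begin{thebibliography}{99}
\bibitem{Bi} P. Billingsley (1968). {\it Convergence of probability measures}.
Wiley.
\bibitem{CNT} A. Chen, M. Nicol and A. T\"or\"ok (2024). Birkhoff sum
convergence of Fr\'echet observables to stable laws for Gibbs-Markov systems and
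applications. arXiv:2407.16632.
\bibitem{DGM1} J. Dedecker, S. Gou\"ezel and F. Merlev\`ede (2010). Some almost
sure results for unbounded functions of intermittent maps and their associated
Markov chains. {\it Ann. Inst. H. Poincar\'e Probab. Stat.} 46, 796--821.
\bibitem{DGM2} J. Dedecker, S. Gou\"ezel and F. Merlev\`ede (2012). The almost
sure invariance principle for unbounded functions of expanding maps. {\it ALEA}
9, 141--163.
\bibitem{DP} J. Dedecker and C. Prieur (2009). Some unbounded functions of
intermittent maps for which the central limit theorem holds. {\it ALEA} 5,
29--45. Statements are numbered as in arXiv:0712.2726.
\bibitem{EJ} C.-G. Esseen and S. Janson (1985). On moment conditions for normed
sums of independent variables and martingale differences. {\it Stochastic
Process. Appl.} 19, 173--182.
\bibitem{Gor} M. I. Gordin (1969). The central limit theorem for stationary
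processes. {\it Dokl. Akad. Nauk SSSR} 188, 739--741.
\bibitem{G04} S. Gou\"ezel (2004). Central limit theorem and stable laws for
intermittent maps. {\it Probab. Theory Related Fields} 128, 82--122.
\bibitem{G05} S. Gou\"ezel (2005). Berry--Esseen theorem and local limit theorem
for non uniformly expanding maps. {\it Ann. Inst. H. Poincar\'e Probab. Stat.}
41, 997--1024.
\bibitem{G10} S. Gou\"ezel (2010). Characterization of weak convergence of
Birkhoff sums for Gibbs-Markov maps. {\it Israel J. Math.} 180, 1--41.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya (1952).
{\it Inequalities}, 2nd ed. Cambridge University Press.
\bibitem{Ji} M. Jirak (2026). Optimal nonuniform Berry--Esseen bound with sharp
weak dependence. arXiv:2612.00524.
\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti (1999). A probabilistic
approach to intermittency. {\it Ergodic Theory Dynam. Systems} 19, 671--685.
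\bibitem{Ma} L. Mattner (2024). A convolution inequality, yielding a sharper
Berry--Esseen theorem for summands Zolotarev-close to normal. {\it Theory
Probab. Math. Statist.} 111, 45--122.
\bibitem{NST} M. Nicol, M. Singh and A. T\"or\"ok (2026). Stable laws for
heavy-tailed observables on polynomially mixing billiards. arXiv:2604.19317.
\bibitem{Ra} A. Raugi (2004). \'Etude d'une transformation non uniform\'ement
hyperbolique de l'intervalle $[0,1[$. {\it Bull. Soc. Math. France} 132,
81--103.
\bibitem{Ry} M. Rychlik (1983). Bounded variation and invariant measures.
{\it Studia Math.} 76, 69--80.
\bibitem{Th} M. Thaler (1980). Estimates of the invariant densities of
endomorphisms with indifferent fixed points. {\it Israel J. Math.} 37, 303--314.
\bibitem{Yo} L.-S. Young (1999). Recurrence times and rates of mixing.
{\it Israel J. Math.} 110, 153--188.
\end{thebibliography}
\end{document}
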